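\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bm,enumerate}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\PQD}{\mathrm{PQD}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}

\title{From pairwise to joint stochastic order\\ in multivariate extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
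Max-stable models are fitted and checked through their bivariate margins, but are used for statements about many components at once. We show that the bivariate margins control the joint law in the sense of stochastic order, uniformly in the dimension. If every bivariate margin of a simple max-stable distribution is at least as concordant as the corresponding margin of a H\"usler-Rei{\ss} distribution with variogram $\bm\gamma$, then the whole distribution is at least as concordant, in the positive quadrant dependence order, as the H\"usler-Rei{\ss} distribution with variogram $64\bm\gamma$. Nothing else is assumed about the model. For lower orthants the factor $45$ suffices, and no factor below $2$ is possible. The theorem extends to processes. It also compares the Bayes risk of a general statistical experiment with that of a Gaussian one. In the limit of complete dependence it reduces to Talagrand's subgaussian comparison theorem, which is not used in the proof.
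\end{abstract}

{\small
\noindent\textit{Keywords}: Brown-Resnick process; chaining; concordance; H\"usler-Rei{\ss} model; majorising measure; max-stable distribution; mutual information; orthant order; robust inference
\smallskip\\
\noindent\textbf{2020 MSC} 60G70; 60E15; 60G15; 62B15
}

\section{Introduction}

Much of the statistics of multivariate and spatial extremes is bivariate. Parameters are estimated by pairwise likelihood \citep{prs10}, and the fit is judged on pairs of sites \citep{dpr12}. The events that matter in applications involve many sites: a threshold is exceeded somewhere in a region, or everywhere in it. Their probabilities are not determined by the bivariate margins, so the step from pairs to regions rests on the parametric form of the model.

Stochastic orders are a natural way to ask how much can go wrong in this step. \citet{cs24} characterise the orthant orders and the order of positive quadrant dependence (PQD) among max-stable distributions. They also prove that the H\"usler-Rei{\ss} family is PQD-ordered by its variogram. Within this family, therefore, an ordering of all pairs implies an ordering of the joint laws. Their proof rests on Slepian's lemma and needs both distributions to be H\"usler-Rei{\ss}. Bounds that hold for all max-stable laws have been derived from extremal coefficients \citep{st02,ss15,ysc20}. When only bivariate coefficients are known, these bounds deteriorate quickly with the dimension, and necessarily so (Example~\ref{ex:coefficients}).

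We show that the situation changes once the entire bivariate margins are used. The following questions are answered.
\begin{itemize}
\itemsep0mm
\item \textit{If an arbitrary max-stable law is pairwise at least as dependent as a H\"usler-Rei{\ss} law, is it jointly so, up to a loss that is free of the dimension?} (Theorem~\ref{thm:main})
\item \textit{Which pairwise information is really needed?} (Theorem~\ref{thm:moments} and Example~\ref{ex:coefficients})
\item \textit{How large is the stable tail dependence function of a H\"usler-Rei{\ss} law with a general variogram?} (Theorem~\ref{thm:formula})
\item \textit{Can the loss be removed, or the comparison be reversed?} (Examples~\ref{ex:two} and~\ref{ex:reverse})
\end{itemize}
The answer to the first question is yes. The only loss is a universal factor in the variogram, and the conclusion is an exact stochastic order, valid at all thresholds. For a Brown-Resnick process with a power variogram the loss is a change of the range parameter.

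The closest earlier results come from the theory of Gaussian processes. By the majorising measure theorem of \citet{tal87}, the expected supremum of a process with subgaussian increments is at most a constant times that of the matching Gaussian process. \citet{vh25}, building on \citet{liu25}, allows arbitrary deterministic offsets in this comparison. Their statement is the linearisation of ours at complete dependence (Corollary~\ref{cor:talagrand}). Away from complete dependence, \citet{mou23} determines the logarithm of the Wills functional, that is, of a H\"usler-Rei{\ss} extremal coefficient, up to universal factors. An estimate of this kind does not give a stochastic order. Near independence the logarithm is close to its maximal value, and no factor in front of it can be afforded. The main difficulty is thus to keep all constants inside the variogram. We do so by a chaining bound that is a \emph{convex combination} of mutual informations (Proposition~\ref{prop:chain}).

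Several ideas in the proof are borrowed. Chaining with mutual information goes back to \citet{aav18}, and couplings of a law with itself are the basis of the rate-distortion bounds of \citet{liu25}. Lemma~\ref{lem:area} adapts the estimation-theoretic proof of the majorising measure theorem by \citet{zad26}. Lemma~\ref{lem:coupling} is a variant of an entropy bound of \citet{kt17}.

Sections~\ref{sec:extremes} and~\ref{sec:info} collect what we need from extremes and from information theory. The results are stated in Section~\ref{sec:results} and proved in Appendix~\ref{app:proofs}.

\section{Prerequisites from multivariate extremes}\label{sec:extremes}

\subsection{Generators and orthant orders}

A random vector $\bm X$ in $(0,\infty)^d$ is \emph{simple max-stable} if
\[
\PP(\bm X\le \bm x)=\exp\big(-\ell(1/x_1,\dots,1/x_d)\big),\qquad \ell(\bm a)=\EE\max_{i}a_iZ_i ,
\]
for a non-negative random vector $\bm Z$ with $\EE Z_i=1$ for all $i$. We call $\bm Z$ a \emph{generator}, $\ell$ the \emph{stable tail dependence function} and $\ell(1,\dots,1)$ the \emph{extremal coefficient}. A subvector of $\bm Z$ generates the corresponding subvector of $\bm X$.

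With inequalities between vectors read componentwise, we write
\begin{itemize}
\itemsep0mm
\item $\bm X\le_{\rm lo}\widetilde{\bm X}$ if $\PP(\bm X\le\bm x)\ge\PP(\widetilde{\bm X}\le\bm x)$ for all $\bm x\in\RR^d$;
\item $\bm X\ge_{\rm uo}\widetilde{\bm X}$ if $\PP(\bm X>\bm x)\ge\PP(\widetilde{\bm X}>\bm x)$ for all $\bm x\in\RR^d$;
\item $\bm X\ge_{\PQD}\widetilde{\bm X}$ if both relations hold. We then say that $\bm X$ is \emph{at least as concordant} as $\widetilde{\bm X}$.
\end{itemize}

\begin{theorem}[\citet{cs24}, Theorem~4.1]\label{thm:CS}
Let $\bm X$ and $\widetilde{\bm X}$ be simple max-stable with generators $\bm Z$ and $\widetilde{\bm Z}$.
\begin{enumerate}[a)]
\itemsep0mm
\item $\bm X\le_{\rm lo}\widetilde{\bm X}$ if and only if $\ell\le\widetilde\ell$ on $(0,\infty)^d$.
\item $\bm X\ge_{\rm uo}\widetilde{\bm X}$ if and only if $\EE\min_{i\in B}a_iZ_i\ge\EE\min_{i\in B}a_i\widetilde Z_i$ for all $\bm a\in(0,\infty)^d$ and all non-empty $B\subset\{1,\dots,d\}$.
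\item For $d=2$ the relations in a) and b) are equivalent.
\end{enumerate}
\end{theorem}

\subsection{The H\"usler-Rei{\ss} model and a moment condition}

A \emph{variogram} is a matrix $\bm\gamma$ with entries $\gamma_{ij}=\|v_i-v_j\|^2$ for some points $v_1,\dots,v_d$ of a Euclidean space. Throughout, $N$ is a standard Gaussian vector in that space. The \emph{H\"usler-Rei{\ss} distribution} $\HR(\bm\gamma)$ \citep{hr89} has the generator
\begin{equation}\label{eq:HRgen}
Z^{\bm\gamma}_i=\exp\big(\langle v_i,N\rangle-\|v_i\|^2/2\big),\qquad i=1,\dots,d .
\end{equation}
It depends on the points only through $\bm\gamma$, and its margins are again H\"usler-Rei{\ss}. We denote its stable tail dependence function by $\ell_{\bm\gamma}$, and its margin at $(i,j)$ by $\HR(\gamma_{ij})$.

\begin{definition}
Let $1<\Lambda\le\infty$. A simple max-stable vector with generator $\bm Z$ satisfies \emph{condition $\mathrm M(\bm\gamma,\Lambda)$} if
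\begin{equation}\label{eq:M}
\EE\big[Z_i^{\lambda}Z_j^{1-\lambda}\big]\le\exp\big(\lambda(\lambda-1)\gamma_{ij}/2\big)
\qquad\text{for all $i,j$ and all real }\lambda\in(1,\Lambda].
\end{equation}
Here $x^\lambda y^{1-\lambda}$ is $0$ for $x=0$, and $\infty$ for $x>0=y$.
\end{definition}

\begin{lemma}\label{lem:pair}
The left-hand side of \eqref{eq:M} depends only on the law of $(X_i,X_j)$, and it does not increase when this pair becomes more concordant. For $\HR(\bm\gamma)$ there is equality in \eqref{eq:M}.
\end{lemma}

\section{Prerequisites from information theory}\label{sec:info}

We write $D(Q\|P)$ for relative entropy, $I(U;U')$ for mutual information and $H(\mu)$ for Shannon entropy, all with natural logarithms. Besides the data processing inequality and the convexity of $D$, we use four standard facts.
\begin{enumerate}[(F1)]
\itemsep0mm
\item $\EE_Qf\le D(Q\|P)+\log\EE_Pe^{f}$ (the Gibbs variational inequality).
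\item For a strictly positive square matrix $(K_{ij})$ and a strictly positive probability vector $\mu$, there are positive vectors $\varphi,\psi$ such that both marginals of $(\mu_i\mu_j\varphi_i\psi_jK_{ij})$ equal $\mu$ \citep{sin67}.
\item For Lipschitz $f$, $\ \log\EE\exp\big(\inf_z\{f(z)+\|N-z\|^2/2\}\big)\le\EE f(N)$. This is the dual form of Talagrand's transportation inequality \citep{bg99}.
\item Let $\mu$ be a probability vector on $\{1,\dots,d\}$ and let $J\sim\mu$ be independent of $N$. Put
\[
\cI(\tau)=I\big(J;\sqrt\tau\,v_J+N\big),\qquad
e(\tau)=\min_f\EE\big\|v_J-f(\sqrt\tau\,v_J+N)\big\|^2 .
\]
Then $e$ is continuous and decreases to $0$, and $\cI(\tau)=\frac12\int_0^\tau e(s)\,\dd s$ \citep{gsv05}.
\end{enumerate}
Let $\sigma_\mu$ be the measure on $(0,\infty)$ with $\sigma_\mu((\tau,\infty))=e(\tau)/2$. By (F4),
\begin{equation}\label{eq:Irep}
\cI(\tau)=\int\min(\tau,u)\,\sigma_\mu(\dd u).
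\end{equation}
For $S>0$ we set
\[
\Psi_\mu(S)=\int\min\big(u,\sqrt{Su}\big)\,\sigma_\mu(\dd u),\qquad
M_\mu=\int\sqrt u\,\sigma_\mu(\dd u),\qquad
V_\mu=\frac12\sum_{i,j}\mu_i\mu_j\gamma_{ij}.
\]
By \eqref{eq:Irep}, $\Psi_\mu(S)$ is an average of mutual informations:
\[
\Psi_\mu(S)=\frac12\,\cI(S)+\frac14\int_1^\infty\cI(S\tau)\,\tau^{-3/2}\,\dd\tau .
\]

\section{Main results}\label{sec:results}

In this section $\bm X$ is a simple max-stable vector of arbitrary dimension $d$, with stable tail dependence function $\ell$, and $\bm\gamma$ is a variogram. The orders are invariant under increasing transformations of the components, so the results carry over to other margins.

\subsection{Fundamental results}

\begin{theorem}[From pairwise to joint order]\label{thm:main}
Suppose that
\[
(X_i,X_j)\ \ge_{\PQD}\ \HR(\gamma_{ij})\qquad\text{for all }i\ne j .
\]
Then
\begin{equation}\label{eq:main}
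\bm X\ \ge_{\PQD}\ \HR(64\bm\gamma)\qquad\text{and}\qquad \bm X\ \le_{\rm lo}\ \HR(45\bm\gamma).
\end{equation}
\end{theorem}

Conversely, $\bm X\ge_{\PQD}\HR(\bm\gamma)$ implies the hypothesis. So pairwise and joint domination of a H\"usler-Rei{\ss} law are equivalent up to a universal factor. The hypothesis holds in particular for every max-stable law that has the same bivariate margins as $\HR(\bm\gamma)$. If $\bm X$ is itself H\"usler-Rei{\ss}, the factor may be taken to be $1$ \citep[Theorem~4.7]{cs24}.

By Lemma~\ref{lem:pair}, Theorem~\ref{thm:main} is a consequence of part a) of the next result. Part b) covers pairs that have only finitely many of the moments \eqref{eq:M}. It interpolates between the H\"usler-Rei{\ss} bound and the bound $\ell(\bm a)\le a_1+\dots+a_d$ given by independence.

\begin{theorem}[Comparison under pairwise moment conditions]\label{thm:moments}
\leavevmode
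\begin{enumerate}[a)]
\itemsep0mm
\item If $\bm X$ satisfies $\mathrm M(\bm\gamma,\infty)$, then \eqref{eq:main} holds.
\item If $\bm X$ satisfies $\mathrm M(\bm\gamma,4^n)$ for an integer $n\ge2$, then, with $\varepsilon=4^{-n}$,
\[
\ell(\bm a)\le\ell_{64\bm\gamma}(\bm a)^{1-\varepsilon}\,(a_1+\dots+a_d)^{\varepsilon},\qquad \bm a\in(0,\infty)^d .
\]
\end{enumerate}
\end{theorem}

\begin{example}[Dirichlet pairs]
The symmetric max-stable Dirichlet model with parameter $\alpha$ is generated by independent Gamma variables of shape $\alpha$ and mean one. For $i\neq j$ the left-hand side of \eqref{eq:M} equals
\[
\Gamma(\alpha+\lambda)\,\Gamma(\alpha+1-\lambda)\big/\big(\alpha\,\Gamma(\alpha)^2\big).
\]
Its logarithm vanishes at $\lambda=0$ and $\lambda=1$. Since $(\log\Gamma)''(x)\le1/(x-1)$ for $x>1$, its second derivative is at most $4/\alpha$ on $[0,\alpha/2]$ when $\alpha\ge2$. So part b) applies, with $\gamma_{ij}=4/\alpha$ for $i\ne j$ and $16\le 4^n\le\alpha/2$, to every $\bm X$ whose pairs are at least as concordant as these Dirichlet pairs.
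\end{example}

The proof also determines $\ell_{\bm\gamma}$ itself, again with all constants inside the variogram. Let
\[
\Theta_S(\bm a)=\sup_\mu\Big\{\sum_i\mu_i\log a_i+\Psi_\mu(S)\Big\},
\]
where $\mu$ ranges over probability vectors. Replacing $\bm\gamma$ by $S\bm\gamma$ turns $\Theta_1$ into $\Theta_S$.

\begin{theorem}[Size of the H\"usler-Rei{\ss} dependence function]\label{thm:formula}
For every variogram $\bm\gamma$ and every $\bm a\in(0,\infty)^d$,
\[
\Theta_1(\bm a)\ \le\ \log\ell_{\bm\gamma}(\bm a)\ \le\ \Theta_{45}(\bm a).
\]
\end{theorem}

\subsection{Processes, experiments and subgaussian vectors}

Let $W$ be a centred Gaussian process on a set $T$, and let $\gamma(s,t)=\EE(W_s-W_t)^2$. The \emph{Brown-Resnick process} $\zeta_\gamma$ is the max-stable process whose finite-dimensional laws are H\"usler-Rei{\ss} with this variogram \citep{ksh09}.

\begin{corollary}[Robustness of Brown-Resnick models]\label{cor:process}
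Let $T$ be countable. Let $\eta$ be a simple max-stable process on $T$ whose pairs are at least as concordant as those of $\zeta_\gamma$. Then, for every $u:T\to(0,\infty)$,
\begin{align*}
\PP\big(\eta(t)>u(t)\text{ for some }t\big)&\le\PP\big(\zeta_{45\gamma}(t)>u(t)\text{ for some }t\big),\\
\PP\big(\eta(t)>u(t)\text{ for all }t\big)&\ge\PP\big(\zeta_{64\gamma}(t)>u(t)\text{ for all }t\big).
\end{align*}
If $W$ is almost surely bounded, then so is $\eta$.
\end{corollary}

For $\gamma(s,t)=(\|s-t\|/\rho)^\alpha$, the process $\zeta_{45\gamma}$ is the same model with range $45^{-1/\alpha}\rho$. If a Brown-Resnick model describes the pairs correctly, this shorter range gives conservative return levels for the maximum over any region, whatever the true higher-order dependence.

A generator is a family of probability densities, and for a prior $\bm a$ the number $\ell(\bm a)$ is the best probability of identifying the density from one draw. This gives a second reading of Theorem~\ref{thm:moments}. We write $D_\lambda$ for the R\'enyi divergence of order $\lambda$.

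\begin{corollary}[Comparison of experiments]\label{cor:experiments}
Let $P_1,\dots,P_d$ be probability measures with
\[
D_\lambda(P_i\|P_j)\le\lambda\|v_i-v_j\|^2/2\qquad\text{for all $i,j$ and all }\lambda>1.
\]
For every prior on the index $i$, the best probability of identifying $i$ from a draw of $P_i$ is at most the best probability of identifying it from $\sqrt{45}\,v_i+N$.
\end{corollary}

The hypothesis is a metric form of concentrated differential privacy \citep{bs16}. Up to a universal change of the noise level, the Gaussian mechanism is therefore the most revealing such mechanism for identification, under all priors simultaneously.

The next statement is known with an unspecified constant \citep{tal87,vh25}. We include it to show what Theorem~\ref{thm:moments} contains.

\begin{corollary}[Subgaussian comparison]\label{cor:talagrand}
Let $\bm Y$ be a centred random vector with $\EE e^{\lambda(Y_i-Y_j)}\le e^{\lambda^2\gamma_{ij}/2}$ for all $i,j$ and all $\lambda\in\RR$. Then, for every $\bm m\in\RR^d$,
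\[
\EE\max_i\,(Y_i+m_i)\le\EE\max_i\big(\sqrt{45}\,\langle v_i,N\rangle+m_i\big).
\]
\end{corollary}

\subsection{Limits of the comparison}

In the examples below $\bm\gamma$ has all off-diagonal entries equal to $1$. We may then take $\langle v_i,N\rangle=N_i/\sqrt2$ with independent standard normal $N_i$. Gaussian concentration gives, for fixed $C>0$,
\begin{equation}\label{eq:exch}
\ell_{C\bm\gamma}(1,\dots,1)=\exp\big((1+o(1))\sqrt{C\log d}\,\big),\qquad d\to\infty .
\end{equation}
Let $L$ be log-normal with $\log L\sim\mathcal N(-1/2,1)$. The bivariate margins of $\HR(\bm\gamma)$ have the symmetric dependence function determined by $\ell(1,t)=t+\EE(L-t)_+$.

\begin{example}[The factor is at least $2$]\label{ex:two}
Fix $\kappa\in(0,1)$, and put $b=\exp(\kappa\sqrt{2\log d})$ and $c=(d-b)/(d-1)$. Let $\bm Z$ equal $b$ in one uniformly chosen component and $c$ in the others. For $t\ge1$, each pair has the dependence function $t+(b-tc)_+/d$ at $(1,t)$. For $t\le b/c$ and large $d$,
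\[
\EE(L-t)_+\ge\PP(L>b/c+1)=d^{-\kappa^2+o(1)}\ge b/d .
\]
So the hypothesis of Theorem~\ref{thm:main} holds. The extremal coefficient is $b$. By \eqref{eq:exch}, $\bm X\le_{\rm lo}\HR(C\bm\gamma)$ for all large $d$ forces $C\ge2\kappa^2$.
\end{example}

\begin{example}[Bivariate extremal coefficients do not suffice]\label{ex:coefficients}
Let $\ell(\bm a)=(1-\delta)\max_ia_i+\delta\sum_ia_i$ with $\delta=\EE(L-1)_+$. All bivariate extremal coefficients agree with those of $\HR(\bm\gamma)$. The full coefficient is $1+(d-1)\delta$, which eventually exceeds \eqref{eq:exch} for every $C$.
\end{example}

\begin{example}[There is no reverse comparison]\label{ex:reverse}
Let the $Z_i$ be independent and uniform on $\{0,2\}$. For $t\ge1$, each pair has the dependence function $t+1/2$ at $(1,t)$. Since $\EE(L-1)_+<1/2$, all pairs are \emph{less} concordant than those of $\HR(\bm\gamma)$. Yet the extremal coefficient is at most $2$. By \eqref{eq:exch}, there is no $C>0$ with $\bm X\ge_{\rm lo}\HR(C\bm\gamma)$ for all $d$.
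\end{example}

\begin{remark}
We have not determined the best factor in Theorem~\ref{thm:main}, which lies between $2$ and $64$. We also do not know whether the theorem holds for the supermodular order.
\end{remark}

\appendix
\section{Proofs}\label{app:proofs}

We write $h_i=\log a_i$ and $\mu(h)=\sum_i\mu_ih_i$. Section~\ref{app:HR} shows that $\HR(S\bm\gamma)$ is at least as far from complete dependence as $\Psi_\mu$, $M_\mu$ and $V_\mu$ indicate, for every $\mu$. Section~\ref{app:chain} bounds a general model in the opposite direction by the same quantities. In Section~\ref{app:main} we choose $\mu$ according to the general model and compare.

\subsection{Proofs concerning the H\"usler-Rei{\ss} model}\label{app:HR}

Fix a probability vector $\mu$, and let $J\sim\mu$ be independent of $N$.

\begin{lemma}\label{lem:area}
For $\bm y\in\RR^d$ and $s_0\ge0$,
\[
\EE\max_i\Big\{y_i-y_J+\langle v_i-v_J,N\rangle-\frac{s_0}2\|v_i-v_J\|^2\Big\}\ \ge\ \int(\sqrt u-s_0)_+\,\sigma_\mu(\dd u).
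\]
In particular, $M_\mu<\infty$ and $\EE\max_i\{y_i+\langle v_i,N\rangle\}\ge\mu(y)+M_\mu$.
\end{lemma}

\begin{proof}
Let $F(s)$ be the maximum with $s$ in place of $s_0$, and let $\hat\imath(s)$ be the smallest index attaining it. The function $F$ is convex and piecewise linear. It is non-negative, as the choice $i=J$ shows. Its slope is $-\|v_{\hat\imath(s)}-v_J\|^2/2$ for almost every $s$. Hence
\[
F(s_0)\ge\frac12\int_{s_0}^\infty\|v_{\hat\imath(s)}-v_J\|^2\,\dd s .
\]
Up to terms that do not involve $i$, the expression being maximised is
\[
y_i+\langle v_i,sv_J+N\rangle-s\|v_i\|^2/2 .
\]
So $\hat\imath(s)$ is a function of $sv_J+N$, and $\EE\|v_{\hat\imath(s)}-v_J\|^2\ge e(s^2)$. It remains to note that
\[
\frac12\int_{s_0}^\infty e(s^2)\,\dd s=\int(\sqrt u-s_0)_+\,\sigma_\mu(\dd u).
\]
The last assertion is the case $s_0=0$.
\end{proof}

\begin{proposition}\label{prop:HR}
Let $\bm a\in(0,\infty)^d$, $S>0$ and $0<\beta\le\sqrt S$. Then
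\begin{align}
\log\ell_{S\bm\gamma}(\bm a)&\ge\mu(h)+\Psi_\mu(S),\label{eq:HRmax}\\
\log\EE\min_ia_iZ_i^{S\bm\gamma}&\le\mu(h)-\beta M_\mu-(S-\beta^2)V_\mu/2.\label{eq:HRmin}
\end{align}
\end{proposition}

\begin{proof}
Let $g_i$ be the density of $\sqrt S\,v_i+N$, and let $g=\sum_i\mu_ig_i$ be the density of $\xi=\sqrt S\,v_J+N$. By \eqref{eq:HRgen} and Jensen's inequality,
\[
\log\ell_{S\bm\gamma}(\bm a)=\log\int\max_ia_ig_i\ \ge\ \EE\max_i\log\frac{a_ig_i(\xi)}{g(\xi)} .
\]
We have
\[
\log\frac{a_ig_i(\xi)}{g(\xi)}=h_J+\log\frac{g_J(\xi)}{g(\xi)}+\Big\{h_i-h_J+\sqrt S\langle v_i-v_J,N\rangle-\frac S2\|v_i-v_J\|^2\Big\}.
\]
The first two terms have expectation $\mu(h)+\cI(S)$. Apply Lemma~\ref{lem:area} to the braces, with $\bm y=\bm h/\sqrt S$ and $s_0=\sqrt S$. This gives \eqref{eq:HRmax}, by \eqref{eq:Irep} and the identity
\[
\min(S,u)+\sqrt S\,(\sqrt u-\sqrt S)_+=\min(u,\sqrt{Su}).
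\]

For \eqref{eq:HRmin}, take $f(z)=\min_i\{h_i+\beta\langle v_i,z\rangle\}$ in (F3). The infimum there equals
\[
\min_i\{h_i+\beta\langle v_i,N\rangle-\beta^2\|v_i\|^2/2\}.
\]
Lemma~\ref{lem:area} and the symmetry of $N$ give $\EE f(N)\le\mu(h)-\beta M_\mu$. Thus
\begin{equation}\label{eq:minbeta}
\EE\min_ia_iZ_i^{\beta^2\bm\gamma}\le e^{-\beta M_\mu}\prod_ia_i^{\mu_i}\qquad\text{for all }\bm a\in(0,\infty)^d .
\end{equation}
The vector $\bm Z^{S\bm\gamma}$ is distributed as the componentwise product of $\bm Z^{\beta^2\bm\gamma}$ and an independent copy $\bm Z'$ of $\bm Z^{(S-\beta^2)\bm\gamma}$. Apply \eqref{eq:minbeta} conditionally on $\bm Z'$, with weights $a_iZ_i'$, and use
\[
\EE\prod_i(Z_i')^{\mu_i}=\exp\big(-(S-\beta^2)V_\mu/2\big).\qedhere
\]
\end{proof}

The next lemma supplies the links of our chain.

\begin{lemma}\label{lem:coupling}
For every $t>0$ there is a pair $(U,U')$, both of law $\mu$, with
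\[
I(U;U')+t\,\EE\gamma_{UU'}\le\cI(8t).
\]
\end{lemma}

\begin{proof}
We work on the support of $\mu$. By (F2) there are $\varphi,\psi$ such that
\[
\PP(U=i,U'=j)=\mu_i\mu_j\varphi_i\psi_je^{-t\gamma_{ij}}
\]
defines a pair with both marginals $\mu$. For this pair,
\[
I(U;U')+t\,\EE\gamma_{UU'}=\mu(\log\varphi)+\mu(\log\psi).
\]
Let $g_i$ be the density of $\sqrt{8t}\,v_i+N$, and put $g=\sum_i\mu_ig_i$ and $\pi_i=\mu_ig_i/g$. Then $\int\sqrt{g_ig_j}=e^{-t\gamma_{ij}}$. By the inequality of arithmetic and geometric means,
\[
\sum_i\mu_i\varphi_i\sqrt{g_i}=\sqrt g\sum_i\pi_i\varphi_i\sqrt{g/g_i}\ \ge\ \sqrt g\,\exp\sum_i\pi_i\Big(\log\varphi_i-\frac12\log\frac{g_i}g\Big),
\]
and likewise for $\psi$. We multiply the two inequalities, integrate, and apply Jensen's inequality for the density $g$:
\[
1=\int\Big(\sum_i\mu_i\varphi_i\sqrt{g_i}\Big)\Big(\sum_j\mu_j\psi_j\sqrt{g_j}\Big)\ \ge\ \exp\big(\mu(\log\varphi)+\mu(\log\psi)-\cI(8t)\big).\qedhere
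\]
\end{proof}

\subsection{Proofs concerning general max-stable laws}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
For $x,y\ge0$ and $\lambda>1$,
\[
x^\lambda y^{1-\lambda}=\lambda(\lambda-1)\int_0^\infty(x-ty)_+\,t^{\lambda-2}\,\dd t .
\]
Moreover, $\EE(Z_i-tZ_j)_+=\EE\max(Z_i,tZ_j)-t$. Together with Theorem~\ref{thm:CS}~a), this proves the first statement. The second is a direct computation from \eqref{eq:HRgen}.
\end{proof}

Assume now $\mathrm M(\bm\gamma,\Lambda)$ for some $\Lambda>1$. The events $\{Z_i>0\}$ then coincide almost surely. We restrict the underlying probability space to this event and call it $\Omega$. Let $P_i$ be the probability measure on $\Omega$ with density $Z_i$. All densities below are taken with respect to the restriction of $\PP$ to $\Omega$.

\begin{lemma}\label{lem:step}
Let $0<w<w'$ with $w'/(w'-w)\le\Lambda$. For every probability measure $Q$ on $\Omega$ and all $i,j$,
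\[
w\,D(Q\|P_j)\le w'D(Q\|P_i)+\frac{ww'}{2(w'-w)}\,\gamma_{ij}.
\]
In particular, $D(P_i\|P_j)\le\gamma_{ij}/2$.
\end{lemma}

\begin{proof}
We may assume $D(Q\|P_i)<\infty$. Put $\lambda=w'/(w'-w)$. By (F1) and \eqref{eq:M},
\[
(\lambda-1)\,\EE_Q\log(Z_i/Z_j)\le D(Q\|P_i)+\lambda(\lambda-1)\gamma_{ij}/2 .
\]
Since $D(Q\|P_j)=D(Q\|P_i)+\EE_Q\log(Z_i/Z_j)$, we get
\[
D(Q\|P_j)\le\frac\lambda{\lambda-1}D(Q\|P_i)+\frac{\lambda}{2}\gamma_{ij}.
\]
Multiply by $w$ and use $\lambda/(\lambda-1)=w'/w$. For the last claim take $Q=P_i$ and let $\lambda\downarrow1$.
\end{proof}

The following proposition is the key step.

\begin{proposition}[Chaining]\label{prop:chain}
Let $(U,\omega)$ be a random element of $\{1,\dots,d\}\times\Omega$. Suppose that $U$ has law $\mu$, and that $\omega$ has a law $Q$ whose density $q$ is bounded by a multiple of $Z_1+\dots+Z_d$. Put
\[
A=\EE\log\frac{Z_U(\omega)}{q(\omega)} .
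\]
\begin{enumerate}[a)]
\itemsep0mm
\item If $\mathrm M(\bm\gamma,4^n)$ holds for an integer $n\ge2$, then, with $\varepsilon=4^{-n}$,
\[
A\le\int\min\Big((1-\varepsilon)u,\tfrac{20}3\sqrt u\Big)\,\sigma_\mu(\dd u)+\varepsilon H(\mu).
\]
\item If $\mathrm M(\bm\gamma,\infty)$ holds and $Q=\sum_j\mu_jP_j$, then
\[
-A\le\beta M_\mu+6V_\mu,\qquad\text{where }\beta=\sqrt{825/16}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All measures $Q'$ below have a density bounded by a multiple of $\sum_iZ_i$. Since $D(P_i\|P_j)<\infty$, each $D(Q'\|P_j)$ is finite, and so are all expectations that occur.

\smallskip
\textit{Step 1: the chain.} Let $w_{-1},w_0,\dots,w_n$ be a strictly monotone non-negative sequence with $w_n=1$. Put
\[
c_k=|w_k-w_{k-1}|\quad(0\le k\le n),\qquad t_k=\frac{w_kw_{k+1}}{2c_kc_{k+1}}\quad(0\le k<n).
\]
Set $U_n=U$. For $k=n-1,\dots,0$, draw $U_k$ given $U_{k+1}$, independently of everything drawn before, so that $(U_k,U_{k+1})$ is the pair of Lemma~\ref{lem:coupling} with $t=t_k$. Let $U_{-1}\sim\mu$ be independent of all these variables. Then every $U_k$ has law $\mu$, and
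\[
\omega\to U_n\to U_{n-1}\to\dots\to U_0\to U_{-1}
\]
is a Markov chain. Define
\[
A_k=\EE\log\frac{Z_{U_k}(\omega)}{q(\omega)},\qquad I_k=I(U_k;\omega),\qquad \Gamma_k=\EE\gamma_{U_kU_{k+1}} .
\]
We have $A_n=A$ and $I_n\le H(\mu)$. By data processing and Lemma~\ref{lem:coupling},
\begin{equation}\label{eq:link}
I_k+t_k\Gamma_k\le I(U_k;U_{k+1})+t_k\Gamma_k\le\cI(8t_k),\qquad 0\le k<n .
\end{equation}

\textit{Step 2: one link.} Let $Q_k$ be the conditional law of $\omega$ given $U_k$. By the Markov property, $Q_{k+1}$ is also the conditional law of $\omega$ given $(U_k,U_{k+1})$. Therefore, for $-1\le k<n$,
\begin{equation}\label{eq:twoD}
\EE D(Q_{k+1}\|P_{U_{k+1}})=I_{k+1}-A_{k+1},\qquad
\EE D(Q_{k+1}\|P_{U_k})=I_{k+1}-A_k .
\end{equation}
Apply Lemma~\ref{lem:step} to $Q_{k+1}$, attaching the weight $w_k$ to $P_{U_k}$ and the weight $w_{k+1}$ to $P_{U_{k+1}}$. This requires $\max(w_k,w_{k+1})/c_{k+1}\le\Lambda$. Taking expectations and using \eqref{eq:twoD}, we obtain
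\begin{equation}\label{eq:onestep}
\pm\big(w_{k+1}A_{k+1}-w_kA_k\big)\le c_{k+1}I_{k+1}+\frac{w_kw_{k+1}}{2c_{k+1}}\,\Gamma_k .
\end{equation}
The upper sign holds for an increasing sequence and the lower sign for a decreasing one. If $w_{-1}=0$, then \eqref{eq:onestep} for $k=-1$ just says $A_0\le I_0$, which holds by \eqref{eq:twoD}.

Summing \eqref{eq:onestep} over $k=-1,\dots,n-1$ and using \eqref{eq:link} gives
\begin{equation}\label{eq:summed}
\pm\big(A-w_{-1}A_{-1}\big)\le\frac{w_{-1}w_0}{2c_0}\,\Gamma_{-1}+\sum_{k=0}^{n-1}c_k\,\cI(8t_k)+c_nH(\mu).
\end{equation}

\textit{Step 3: summing over scales.} Suppose that $c_k=c_04^{-k}$ for $0\le k<n$, that $c_n\ge c_{n-1}/4$, and that $w_kw_{k+1}\le K$ for $0\le k<n$. Then $8t_k\le16K/c_k^2$. We claim that
\begin{equation}\label{eq:scales}
\sum_{k=0}^{n-1}c_k\min(8t_k,u)\le\frac{20}3\sqrt{Ku},\qquad u>0 .
\end{equation}
Put $b_k=c_04^{-k}$ and $u_k=16K/b_k^2$ for all $k\ge0$. The left-hand side is at most $\sum_{k\ge0}b_k\min(u_k,u)$. This function of $u$ vanishes at $0$ and is linear between consecutive points of $0,u_0,u_1,\dots$. The right-hand side of \eqref{eq:scales} is concave, so it suffices to check $u=u_m$. There
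\[
\sum_{k<m}b_ku_k+\sum_{k\ge m}b_ku_m\le\Big(\frac13+\frac43\Big)b_mu_m=\frac{20}3\sqrt{Ku_m}.
\]

\textit{Step 4: part a).} Take $w_k=1-4^{-(k+1)}$ for $-1\le k<n$, and $w_n=1$. Then $w_{-1}=0$, $c_k=\frac34\,4^{-k}$ for $k<n$, and $c_n=\varepsilon$. We have $w_{k+1}/c_{k+1}\le4^n$ for all $k$, so Step~2 applies, and Step~3 applies with $K=1$. Since $\sum_{k<n}c_k=1-\varepsilon$, the left-hand side of \eqref{eq:scales} is also at most $(1-\varepsilon)u$. Now \eqref{eq:summed} and \eqref{eq:Irep} give a).

\smallskip
\textit{Step 5: part b).} For $n\ge2$ take $w_k=1+\frac12\,4^{-(k+1)}$ for $-1\le k<n$, and $w_n=1$. Then $w_{-1}=3/2$, $w_0=9/8$, $c_k=\frac38\,4^{-k}$ for $k<n$, and $c_n=\frac12\,4^{-n}$. Step~3 applies with $K=w_0w_1=297/256$, and $\frac{20}3\sqrt K=\beta$.

As $U_{-1}$ is independent of the other variables, $\Gamma_{-1}=2V_\mu$. By convexity and Lemma~\ref{lem:step},
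\[
-A_{-1}=\sum_j\mu_jD(Q\|P_j)\le\sum_{i,j}\mu_i\mu_jD(P_i\|P_j)\le V_\mu .
\]
Hence \eqref{eq:summed}, \eqref{eq:scales} and \eqref{eq:Irep} yield
\[
-A\le\frac32V_\mu+\frac92V_\mu+\beta M_\mu+c_nH(\mu).
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proofs of the main results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Fix $\bm a\in(0,\infty)^d$.

\smallskip
\textit{Lower orthants.} Let $\omega$ have the density $q=\max_ia_iZ_i/\ell(\bm a)$. Let $U$ be the smallest index maximising $a_iZ_i(\omega)$, and let $\mu$ be its law. Then $a_UZ_U(\omega)/q(\omega)=\ell(\bm a)$, so that
\[
\log\ell(\bm a)=\mu(h)+A .
\]
Under $\mathrm M(\bm\gamma,\infty)$ we let $n\to\infty$ in Proposition~\ref{prop:chain}~a). Since $(20/3)^2<45$, we obtain
\begin{equation}\label{eq:upper}
\log\ell(\bm a)\le\mu(h)+\Psi_\mu(45).
\end{equation}
By \eqref{eq:HRmax}, the right-hand side is at most $\log\ell_{S\bm\gamma}(\bm a)$ for every $S\ge45$. Theorem~\ref{thm:CS}~a) gives $\bm X\le_{\rm lo}\HR(S\bm\gamma)$ for $S=45$ and $S=64$.

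Under $\mathrm M(\bm\gamma,4^n)$ with $n\ge2$ we have $20/3\le8(1-\varepsilon)$. So Proposition~\ref{prop:chain}~a) gives
\[
\log\ell(\bm a)\le(1-\varepsilon)\big(\mu(h)+\Psi_\mu(64)\big)+\varepsilon\big(\mu(h)+H(\mu)\big).
\]
Part b) follows from \eqref{eq:HRmax} and $\mu(h)+H(\mu)\le\log(a_1+\dots+a_d)$.

\smallskip
\textit{Upper orthants.} Assume $\mathrm M(\bm\gamma,\infty)$. Let $\Omega_i$ be the set on which $i$ is the smallest index minimising $a_iZ_i$. The matrix $(P_j(\Omega_i))_{j,i}$ is stochastic, so it has a stationary probability vector $\mu$. Let $\omega$ have the law $Q=\sum_j\mu_jP_j$, with density $q$, and set $U=i$ if $\omega\in\Omega_i$. By stationarity, $U$ has law $\mu$. Jensen's inequality and Proposition~\ref{prop:chain}~b) give
\[
\log\EE\min_ia_iZ_i\ \ge\ \EE\log\frac{a_UZ_U(\omega)}{q(\omega)}=\mu(h)+A\ \ge\ \mu(h)-\beta M_\mu-6V_\mu .
\]
Since $(64-\beta^2)/2=199/32>6$, inequality \eqref{eq:HRmin} with $S=64$ shows that
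\[
\EE\min_ia_iZ_i\ge\EE\min_ia_iZ_i^{64\bm\gamma}.
\]
The moment condition passes to subvectors, so the same holds for the minimum over any non-empty set of components. Theorem~\ref{thm:CS}~b) now gives $\bm X\ge_{\rm uo}\HR(64\bm\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pair}, the hypothesis implies $\mathrm M(\bm\gamma,\infty)$. Apply Theorem~\ref{thm:moments}~a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The lower bound is \eqref{eq:HRmax} with $S=1$. The upper bound is \eqref{eq:upper} for $\bm X\sim\HR(\bm\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:process}]
Apply Theorem~\ref{thm:main} along finite sets that increase to $T$. If $W$ is almost surely bounded, then $\sup_tW_t$ has all exponential moments. So the extremal coefficients of $\zeta_{45\gamma}$ over finite sets are bounded by some $\theta<\infty$. The first inequality then gives $\PP(\sup_t\eta(t)>u)\le\theta/u$ for constant $u>0$.
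\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:experiments}]
The densities $Z_i$ of the $P_i$ with respect to their average form a generator, and the hypothesis is $\mathrm M(\bm\gamma,\infty)$. For a prior $\bm a$, the two probabilities in question are $\ell(\bm a)$ and $\ell_{45\bm\gamma}(\bm a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:talagrand}]
Subtracting $Y_1$ from every component, we may assume $Y_1=0$. Then $\Xi(\theta)=\log\EE e^{\langle\theta,\bm Y\rangle}$ is finite and smooth on $\RR^d$, and $\Xi(\theta)=O(\|\theta\|^2)$ at the origin. Fix $\delta>0$ and consider the generator
\[
Z_i=\exp\big(rY_i-\Xi(r\bm e_i)\big),
\]
where $\bm e_i$ is the $i$-th unit vector. We claim that it satisfies $\mathrm M((1+\delta)r^2\bm\gamma,\infty)$ for small $r>0$. If $\gamma_{ij}=0$, then $Z_i=Z_j$ and there is nothing to check. Otherwise let
\[
f(\lambda)=\log\EE\big[Z_i^\lambda Z_j^{1-\lambda}\big]=\Xi\big(r\bm e_j+\lambda r(\bm e_i-\bm e_j)\big)-\lambda\,\Xi(r\bm e_i)-(1-\lambda)\,\Xi(r\bm e_j).
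\]
We have $f(0)=f(1)=0$. As $\mathrm{Var}(Y_i-Y_j)\le\gamma_{ij}$, there is $\kappa>0$ such that $f''\le(1+\delta)r^2\gamma_{ij}$ on $[0,\kappa/r]$ for all small $r$. This proves the claim for $1<\lambda\le\kappa/r$. For $\lambda\ge\kappa/r$, H\"older's inequality with exponent $1+\delta/2$ gives
\[
f(\lambda)\le(1+\delta/2)\lambda^2r^2\gamma_{ij}/2+O(\lambda r^2),
\]
uniformly in $\lambda$. This suffices for small $r$, because $\lambda$ is then large.

Now apply Theorem~\ref{thm:moments}~a) with $a_i=e^{rm_i}$ and expand both stable tail dependence functions in $r$:
\[
1+r\,\EE\max_i(Y_i+m_i)\le1+r\,\EE\max_i\big(\sqrt{45(1+\delta)}\,\langle v_i,N\rangle+m_i\big)+O(r^2).
\]
Let $r\to0$ and then $\delta\to0$.
\end{proof}

\end{document}
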